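\documentclass[12pt,leqno]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wX}{\widetilde{X}}
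\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title{Poisson Summation on the Space of\\ Characteristic Polynomials without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Cheng's summation formula for the Harish-Chandra transform on the space of characteristic polynomials, singular terms included. The test function is chosen so that the kernel of the trace formula for $\mathrm{gl}(n)$ is integrable. Two lattice point estimates then take the place of truncation and of the theory of weighted orbital integrals.
\end{abstract}

\section*{Introduction}

Poisson's identity
\[
\sum_{m\in\Z}f(m)=\sum_{m\in\Z}\hat f(m)
\]
and its adelic form \cite{Tate} rest on the linear structure of the underlying space. Braverman and Kazhdan \cite{BK} asked for analogues in which both the test functions and the Fourier transform are modified. A model case was settled by Cheng \cite{Cheng}. The space is the space $\cA_n$ of monic polynomials of degree $n$, and the test functions are the orbital integrals of Schwartz functions on $\mathrm{gl}(n)$. The transform $\cH_0$, first considered by Jacquet, is induced by the Fourier transform of $\mathrm{gl}(n)$.

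Cheng starts from the truncated trace formula of Chaudouard \cite{Chaud}, expands it in weighted orbital integrals after Arthur \cite{A85,A86}, and removes the weighted terms by the splitting argument of \cite[\S7]{A88}. Another regularization, by Eisenstein series, is proposed in \cite{Cheng2}. It has long been known that no regularization is needed when the test function and its Fourier transform are both supported, at suitable places, on regular elliptic elements; see \cite{W97}. That hypothesis, however, excludes all singular terms.

The aim here is a direct proof of the full statement of \cite{Cheng}:

\paragraph*{Proposition \ref{main}}
\emph{The space $\cS_0(\cA_n(\A))$ of orbital integrals is dense in $L^2(\cA_n(\A))$, and $\cH_0$ is an endomorphism of it. There are positive constants $a(X)$ such that, whenever $\varphi\in\cS_0(\cA_n(\A))$ is cuspidal at two distinct places,
\[
\sum_{X\in\cA_n(\Q)}a(X)\,\varphi(X)=\sum_{X\in\cA_n(\Q)}a(X)\,\cH_0(\varphi)(X).
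\]
Both series converge absolutely.}\\

If $X$ has repeated roots, $\varphi(X)$ is the integral over the semisimple class with characteristic polynomial $X$. Remark \ref{comparison} checks that this agrees term by term with \cite{Cheng}. The adelic $L^2$ space is specified in \ref{L2}.

The two cuspidal places play different roles. At one of them $\varphi$ is represented by a function whose constant terms vanish, so that the kernel is integrable. At the other, a prime $p$, the contribution of $X$ is then an invariant distribution on finitely many orbits, and cuspidality annihilates every orbit except an elliptic one. The coefficient of that orbit is found by shrinking the support at $p$. The key point is a majorant for the kernel which is uniform during the shrinking (Corollary \ref{limit}). The only substantial inputs are reduction theory and classical local facts on ordinary orbital integrals, all stated in \S\ref{quoted}.

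Several ideas are borrowed. Laumon \cite{Laumon} used functions with vanishing constant terms to make the kernel of $\mathrm{GL}(n)$ integrable over function fields, and Lemma \ref{riemann} is a form of the estimate of Gelfand, Graev and Piatetski-Shapiro \cite{GGP}. Lemma \ref{howe} is Howe's argument \cite{Howe}. Strongly cuspidal functions on Lie algebras are studied by Waldspurger in \cite[\S6]{W09a}. Proposition \ref{replace} is the analogue for $\mathrm{gl}(n)$ of his Lemme 2.7 in \cite{W09b} and uses the same partition of unity, with a stationary phase computation in the style of \cite{W95} in place of quasi-characters. Cutting a test function down by the equations of an orbit is Arthur's device \cite{A85}, also used in \cite{Cheng}, and volume terms are isolated by shrinking congruence conditions in \cite{FLM}. The uniform majorant, and its use in place of the refined expansion, appear to be new. The other results of \cite{Cheng}, on general reductive Lie algebras and on a vector-valued transform, are not treated.

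\section{Preliminaries}

\subsection{Notations and definitions}

\begin{notation}\label{basic}
Let $\G=\mathrm{GL}(n)$ and $\g=\mathrm{gl}(n)$. Assume $n\geq2$, the case $n=1$ being Tate's formula. Let $\chi:\g\to\cA_n$ be the characteristic polynomial. Over a field of characteristic zero, each fibre $\chi^{-1}(X)$ is a finite union of conjugacy classes. Exactly one of them is semisimple, and $\wX$ denotes an element of it. A polynomial or matrix is \emph{regular} if its roots or eigenvalues are distinct. A matrix is \emph{elliptic} over a field if its minimal polynomial is irreducible there. Thus the class of $\wX$ is the only class in $\chi^{-1}(X)$ that can be elliptic.

A \emph{parabolic} $\mathrm P=\mathrm{MN}$ always means the stabilizer of a nonzero proper subspace. Its Lie algebra is $\fp=\fm\oplus\fn$. For $Y\in\fp$, the polynomial $\chi$ is reducible and constant on $Y+\fn$. The letter $F$ denotes a completion $\Q_v$, and $\I_U$ is the characteristic function of $U$.
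\end{notation}

\begin{notation}
Let $\cS$ denote spaces of Schwartz--Bruhat functions. Fix a nondegenerate invariant rational form $\langle\,,\rangle$ on $\g$ and a nontrivial character $\psi$ of $\A/\Q$, and define $\hat f$ with self-dual measures. For $f\in\cS(\g(\A))$, $X\in\cA_n(\Q)$ and $g\in\G(\A)$ put
\[
K_X(g,f)=\sum_{Y\in\g(\Q),\ \chi(Y)=X}f(g^{-1}Yg),\qquad K(g,f)=\sum_XK_X(g,f).
\]
The Fourier transform commutes with conjugation, so Poisson summation \cite[\S4.2]{Tate} gives
\begin{equation}\label{poisson}
K(g,f)=K(g,\hat f).
\end{equation}
\end{notation}

\begin{definition}\label{orbital}
For $Y\in\g(F)$ with centralizer $\G_Y$, and $f\in\cS(\g(F))$, the \emph{orbital integral} is
\[
O(Y,f)=\int_{\G_Y(F)\backslash\G(F)}f(g^{-1}Yg)\dd g.
\]
Its analogue for a Levi subgroup $\mathrm M$ is written $O^{\mathrm M}$. Semisimple centralizers are products of groups $\mathrm{GL}(m,E)$ with $E/F$ finite. Fix one Haar measure on each such group, giving maximal compact subgroups volume one if $F$ is $p$-adic.

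Let $Y$ be rational and semisimple. For almost all $p$ the order $\Z_p[Y]$ is maximal, so $\G_Y(\Q_p)$ permutes the $Y$-stable lattices transitively and $O(Y,\I_{\g(\Z_p)})=1$. The adelic orbital integral of $f=\bigotimes f_v$ is therefore the finite product $O(Y,f)=\prod_vO(Y,f_v)$.

A superscript $1$ on an adelic group denotes the kernel of $\log|\det|$, measured so that the quotient $\R$ has Lebesgue measure. Put $[\G]=\G(\Q)\backslash\G(\A)^1$. If $\wX$ is elliptic over $\Q$, put
\[
a(X)=\operatorname{Vol}\big(\G_{\wX}(\Q)\backslash\G_{\wX}(\A)^1\big),
\]
which is positive and finite \cite{Borel}. For other $X$ put $a(X)=1$; the corresponding summands will vanish.
\end{definition}

\subsection{Results from the literature}\label{quoted}

For semisimple $Y$ let $D(Y)$ be the product of the nonzero eigenvalues of $\operatorname{ad}Y$, and put $D(X)=D(\wX)$.

\begin{proposition}[Harish-Chandra]\label{HC}
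Let $f\in\cS(\g(F))$.
\begin{enumerate}
\item[(i)] The semisimple orbital integrals of $f$ converge absolutely. On the regular part of a Cartan subalgebra, $|D(Y)|^{1/2}O(Y,f)$ is smooth and bounded. It decreases rapidly if $F=\R$ and has bounded support otherwise.
\item[(ii)] If all regular orbital integrals of $f$ vanish, so do all semisimple orbital integrals of $f$ and of $\hat f$. If moreover $F$ is $p$-adic, every invariant distribution vanishes on $f$.
\end{enumerate}
The same holds for Levi subalgebras.
\end{proposition}

\begin{proof}
See \cite[Theorem 3.1]{HC} and \cite[\S\S17, 27]{Kott} for $p$-adic $F$, and \cite[Part I]{Var} for $F=\R$. Part (ii) is needed even to define $\cH_0$, here as in \cite{Cheng}.
\end{proof}

\begin{proposition}\label{fibre}
Let $F$ be $p$-adic. All orbital integrals on $\g(F)$ and on its Levi subalgebras converge absolutely. Let $Y_1,\dots,Y_l$ represent the classes in $\chi^{-1}(X)$.
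\begin{enumerate}
\item[(i)] An invariant distribution supported on $\chi^{-1}(X)$ is a linear combination of the $O(Y_i,\cdot)$.
\item[(ii)] If $O(Y_i,f)=0$ for all $i$, then $O(Y,f)=0$ whenever $\chi(Y)$ is close enough to $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Convergence is the theorem of Deligne and Rao \cite{Rao}. The rest is the standard argument for Shalika germs. For (i), choose an orbit that is open in the support. An invariant distribution on one orbit is unique up to a scalar, so subtracting a multiple of the orbital integral removes this orbit from the support. Now use induction. For (ii), part (i) and linear duality show that $f$ agrees on $\chi^{-1}(X)$ with a finite sum of functions $h(Y)-h(g^{-1}Yg)$. The difference has the same orbital integrals as $f$, and the image of its support under $\chi$ is compact and misses $X$.
\end{proof}

Let $A^+$ be the set of real matrices $t=\operatorname{diag}(t_1,\dots,t_n)$ with $t_1\geq\dots\geq t_n>0$ and $\det t=1$. Put
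\[
\delta=\delta(t)=\prod_{i<j}t_i/t_j,\qquad y=y(t)=\max_i\,t_i/t_{i+1}.
\]

\begin{proposition}[Reduction theory]\label{siegel}
There is a compact set $\Omega\subset\G(\R)^1\times\G(\widehat\Z)$ such that a measurable function $\Phi$ on $[\G]$ is integrable whenever
\[
|\Phi(t\omega)|\ll\delta\,y^{-1/2}\qquad(t\in A^+,\ \omega\in\Omega).
\]
\end{proposition}

\begin{proof}
By \cite[\S1]{Borel} and $\G(\A)=\G(\Q)\G(\R)\G(\widehat\Z)$, the quotient $[\G]$ is covered by the elements $utt_0\kappa$. Here $u$ is real upper unipotent with bounded entries, $t\in A^+$, $t_0$ is a fixed diagonal matrix, and $\kappa\in\mathrm O(n)\G(\widehat\Z)$. The elements $\omega=t^{-1}utt_0\kappa$ stay in a compact set. The Haar measure is a multiple of $\delta^{-1}\dd u\dd\kappa\prod\mathrm dy_i/y_i$, where $y_i=t_i/t_{i+1}\geq1$. Finally $y^{n-1}\geq\prod y_i$.
\end{proof}

\section{Cuspidal functions}

This chapter is local. It shows that a cuspidal function sees only elliptic orbits, and that it can be replaced by a function with vanishing constant terms.

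\subsection{Non-elliptic orbits}

\begin{definition}\label{cuspidal}
A function $f\in\cS(\g(F))$ is \emph{cuspidal} if $O(Y,f)=0$ for every regular non-elliptic $Y$. It is \emph{strongly cuspidal} if
\[
\int_{\fn(F)}f(Y+N)\dd N=0
\]
for every parabolic $\mathrm P$ over $F$ and every $Y\in\fp(F)$.
\end{definition}

\begin{remark}\label{descent}
Let $\mathrm K$ be $\G(\Z_p)$ or $\mathrm O(n)$, and for $Y\in\fm(F)$ put
\[
f_{\mathrm P}(Y)=\int_{\mathrm K}\int_{\fn(F)}f\big(\kappa^{-1}(Y+N)\kappa\big)\dd N\dd\kappa.
\]
If $Y$ is regular in $\g$, its $\mathrm N(F)$-orbit is $Y+\fn(F)$. The Iwasawa decomposition then shows that $O(Y,f)$ is a positive multiple of $O^{\mathrm M}(Y,f_{\mathrm P})$. Hence strongly cuspidal functions are cuspidal. Also, if $f$ is cuspidal, all regular orbital integrals of $f_{\mathrm P}$ on $\fm$ vanish, by continuity from the elements regular in $\g$.
\end{remark}

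\begin{lemma}\label{howe}
Let $F$ be $p$-adic and let $f$ be cuspidal. Then $O(Y,f)=0$ for every non-elliptic $Y\in\g(F)$.
\end{lemma}

\begin{proof}
Let $q$ be an irreducible factor of the minimal polynomial of $Y$. The subspace $W=\ker q(Y)$ is nonzero and proper. Let $\mathrm P$ be its stabilizer, $Y_{\mathrm M}$ the projection of $Y$ to $\fm$, and $\overline Y$ the endomorphism induced on $F^n/W$.

Every $Y'\in Y+\fn(F)$ satisfies $\ker q(Y')\supset W$. Equality is a Zariski open condition which holds at $Y$, so it holds for almost all $Y'$. For such $Y'$, for $j\geq1$, and for irreducible $q_1$ prime to $q$,
\[
\dim\ker q(Y')^j=\dim W+\dim\ker q(\overline Y)^{j-1},\qquad
\dim\ker q_1(Y')^j=\dim\ker q_1(\overline Y)^j.
\]
These numbers determine the conjugacy class, so $Y'$ is conjugate to $Y$.

The functional $h\mapsto O^{\mathrm M}(Y_{\mathrm M},h_{\mathrm P})$ is a nonzero positive measure on $\g(F)$. It is invariant because the integral over $\mathrm K$ realizes the invariant integral on $\mathrm P(F)\backslash\G(F)$. By the previous paragraph it is carried by the orbit of $Y$, so it is a positive multiple of $O(Y,\cdot)$. It vanishes on $f$ by Remark \ref{descent} and Proposition \ref{HC}(ii) for $\fm$.
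\end{proof}

\subsection{Strongly cuspidal representatives}

\begin{lemma}\label{fourier}
A function $f$ is strongly cuspidal if and only if $\hat f$ is.
\end{lemma}

\begin{proof}
The orthogonal complement of $\fn$ is $\fp$. So for $Y\in\fp(F)$ and suitable measures,
\[
\int_{\fn(F)}\hat f(Y+N)\dd N=\int_{\fp(F)}f(Y')\,\psi(\langle Y,Y'\rangle)\dd Y'.
\]
The character on the right is trivial on $\fn(F)$, so the integral vanishes if $f$ is strongly cuspidal. Fourier inversion gives the converse.
\end{proof}

\begin{lemma}\label{bump}
Let $F=\Q_p$ and let $Z\in\g(F)$ be elliptic. There is a strongly cuspidal $h$ with $O(Z,h)\neq0$.
\end{lemma}

\begin{proof}
Strong cuspidality does not depend on the form or the character, so in this proof take the trace form and $\psi$ of conductor $\Z_p$. Put $L=\g(\Z_p)$.

Identify the $F[Z]$-vector space $F^n$ with a field extension of $F[Z]$. Multiplication by a primitive element over $F$ is a matrix $B$ that commutes with $Z$ and has irreducible characteristic polynomial. Irreducibility is an open condition, since the monic factors of a bounded family of monic polynomials are bounded. After scaling $B$, all elements of $B+L$ therefore have irreducible characteristic polynomial. Define
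\[
h(Z+U)=\psi\big(p^{-k}\tr(BU)\big)\,\I_{p^kL}(U).
\]
Then $\hat h$ is supported in $-p^{-k}(B+L)$, which meets no $\fp(F)$. By Lemma \ref{fourier}, $h$ is strongly cuspidal.

Let $q$ be the minimal polynomial of $Z$, so that $q'(Z)$ is invertible. If $U\in L$ and $Z+U$ is conjugate to $Z$, then
\[
0=\tr\big(B\,q'(Z)^{-1}q(Z+U)\big)=\tr(BU)+\varepsilon(U),\qquad|\varepsilon(U)|_p\ll\|U\|_p^2,
\]
because $Bq'(Z)^{-1}$ commutes with $Z$. For large $k$ it follows that $h=\I_{Z+p^kL}$ on the orbit of $Z$. Hence $O(Z,h)>0$.
\end{proof}

\begin{proposition}\label{replace}
Every cuspidal $f\in\cS(\g(F))$ has the same regular orbital integrals as some strongly cuspidal $h$.
\end{proposition}

\begin{proof}
Let $F$ be $p$-adic and $X\in\cA_n(F)$. If $\wX$ is elliptic, Lemma \ref{bump} provides a strongly cuspidal $h_X$ with $O(\wX,h_X)=O(\wX,f)$. Otherwise put $h_X=0$. By Lemma \ref{howe}, all orbital integrals of $f-h_X$ over $X$ vanish. By Proposition \ref{fibre}(ii), they vanish over a neighbourhood $U_X$ of $X$. Cover $\chi(\operatorname{supp}f)$ by finitely many disjoint compact open sets $U_i\subset U_{X_i}$, and put
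\[
h=\sum_i(\I_{U_i}\circ\chi)\,h_{X_i}.
\]
This function has the orbital integrals of $f$. It is strongly cuspidal because $\chi$ is constant on each $Y+\fn$ with $Y\in\fp$.

Let $F=\R$. If $n\geq3$, no regular matrix is elliptic, and $h=0$ will do. If $n=2$, let $h$ be the average of the $\mathrm K$-conjugates of $f$. Then $\fm$ is abelian and the constant term of $h$ along $\mathrm P$ is $f_{\mathrm P}$, which is zero by Remark \ref{descent}.
\end{proof}

\section{A simple trace formula}

In this chapter the untruncated kernel is estimated on a Siegel domain and then integrated. The function $f=\bigotimes_vf_v=f_\infty\otimes f_\fin$ is always a pure tensor.

\subsection{Estimates for the kernel}

\begin{notation}\label{setup}
Choose a positive integer $R$ such that $f_\fin$ is supported in $R^{-1}\g(\widehat\Z)$, and put $\Lambda=R^{-1}\g(\Z)$. A positive integer $b$ is a \emph{period} of $f$ if $f_\fin$ is invariant under translation by $b\,\g(\widehat\Z)$. Implied constants may depend on $n$, $R$, an upper bound for $|f_\fin|$, and finitely many seminorms of $f_\infty$. Conjugating $f$ by $\omega\in\Omega$ preserves $R$, $\sup|f_\fin|$, periods and strong cuspidality, and keeps $f_\infty$ in a bounded set. It is therefore enough to prove the estimates below for $\omega=1$.

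Fix $t\in A^+$ and put
\[
s_{ij}=t_i/t_j,\qquad\rho(Y)=\prod_{i,j}\big(1+|Y_{ij}|/s_{ij}\big)^{-2}.
\]
For rational $Y$, the value $f(t^{-1}Yt)$ is zero unless $Y\in\Lambda$, and its size is $\ll\rho(Y)$. Choose $r$ with $s_{r,r+1}=y$, and let $\fp=\fm\oplus\fn$ be block upper triangular of type $(r,n-r)$. Then $s_{ij}\geq y$ for the entries of $\fn$, and $s_{ij}\leq1/y$ for the entries outside $\fp$. For $s,c>0$, comparison with an integral gives
\begin{equation}\label{onedim}
\sum_{x\in x_0+c\Z}(1+|x|/s)^{-2}\leq2+2s/c,\qquad
\sum_{0\neq x\in c\Z}(1+|x|/s)^{-2}\leq2s/c.
\end{equation}
Summing one entry at a time,
\begin{equation}\label{count}
\sum_{Y\in\Lambda}\rho(Y)\ll\prod_{i,j}(1+s_{ij})\ll\delta,\qquad
\sum_{Y\in\Lambda,\ Y\notin\fp}\rho(Y)\ll\delta/y.
\end{equation}
\end{notation}

\begin{lemma}\label{riemann}
Suppose that $f$ is strongly cuspidal at some place and has period $b$. Then, with a constant independent of $b$,
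\[
\sum_X|K_X(t\omega,f)|\ll\delta\,b/y\qquad(t\in A^+,\ \omega\in\Omega).
\]
\end{lemma}

\begin{proof}
By \eqref{count} one may assume $b<y$ and discard the matrices outside $\fp$. Write $f^t(Y)=f(t^{-1}Yt)$. Since $\chi$ is constant on $Y+\fn$, it remains to bound
\[
\sum_{Y\in\fm(\Q)}\Big|\sum_{N\in\fn(\Q)}f^t(Y+N)\Big|.
\]
Let $\mathcal D$ be the set of $U\in\fn(\A)$ with entries in $[0,b)\times b\widehat\Z$. It is a fundamental domain for $\fn(\Q)$; give it volume one. The integral of $f^t(Y+\cdot)$ over $\fn(\A)$ has a vanishing local factor. Hence the inner sum equals
\[
\sum_{N\in\fn(\Q)}\int_{\mathcal D}\big(f^t(Y+N)-f^t(Y+N+U)\big)\dd U.
\]
The finite part of $U$ does not change $f_\fin$, and the entries of $t^{-1}U_\infty t$ are at most $b/y<1$. So the integrand is zero unless $Y+N\in\Lambda$, and by the mean value theorem its size is $\ll(b/y)\rho(Y+N)$. Now apply \eqref{count}.
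\end{proof}

\begin{definition}\label{cutoff}
Fix a prime $p$ and a polynomial $X=q^m\in\cA_n(\Q)$, with $q$ monic and irreducible over $\Q$. For $k\geq0$ let $f^{(k)}$ be obtained from $f$ by replacing $f_p$ with
\[
f_p^{(k)}(Y)=f_p(Y)\,\I_{p^k\g(\Z_p)}\big(q(Y)\big).
\]
This operation commutes with conjugation by $\Omega$. Implied constants may now also depend on $f$, $p$ and $q$, but never on $k$.
\end{definition}

\begin{lemma}\label{congruence}
For every $f$,
\[
K_X\big(t\omega,|f^{(k)}|\big)\ll\delta\,(y^{-1}+p^{-k})\qquad(t\in A^+,\ \omega\in\Omega).
\]
\end{lemma}

\begin{proof}
By \eqref{count} only the matrices $Y+N$ with $Y=\operatorname{diag}(Y_1,Y_2)\in\Lambda\cap\fm$, $\chi(Y)=X$ and $N\in\Lambda\cap\fn$ need be counted. Fix $Y$, regard $N$ as an $r\times(n-r)$ matrix, and write $q(x)=\sum c_dx^d$. The upper right block of $q(Y+N)$ is the linear function
\[
\ell(N)=\sum_dc_d\sum_{e=0}^{d-1}Y_1^{e}\,N\,Y_2^{d-1-e}.
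\]
Fix a root $\lambda\in\overline\Q_p$ of $q$. The characteristic polynomials of $Y_1$ and $Y_2$ are powers of $q$. So there are a nonzero column $u$ and a nonzero row $u'$ with $Y_1u=\lambda u$ and $u'Y_2=\lambda u'$, and then
\[
\ell(uu')=q'(\lambda)\,uu'.
\]
By the ultrametric inequality, some coefficient of $\ell$ in the standard basis has $p$-adic absolute value at least $|q'(\lambda)|_p$. This lower bound is positive and independent of $Y$.

Let $N_{ij}$ be the variable that this coefficient multiplies. Once the other entries of $N$ are fixed, the condition $\ell(N)\in p^k\fn(\Z_p)$ confines $N_{ij}\in R^{-1}\Z$ to an arithmetic progression of difference $\gg p^k$. By \eqref{onedim}, the sum over this entry is
\[
\ll1+s_{ij}p^{-k}\leq s_{ij}(y^{-1}+p^{-k}).
\]
Summing over the other entries of $N$, and then over $Y$, as in \eqref{count}, proves the lemma.
\end{proof}

If $f$ is strongly cuspidal at some place, Lemma \ref{riemann} and Proposition \ref{siegel} show that $\sum_X|K_X(\cdot,f)|$ is integrable. In that case put, for every $X\in\cA_n(\Q)$,
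\[
J_X(f)=\int_{[\G]}K_X(g,f)\dd g.
\]

\begin{corollary}\label{limit}
Let $p$ and $X=q^m$ be as in \ref{cutoff}, and let $f$ be strongly cuspidal at a place other than $p$. Then $|K_X(t\omega,f^{(k)})|\ll\delta\,y^{-1/2}$ uniformly in $k$, and
\[
\lim_{k\to\infty}J_X(f^{(k)})=a(X)\,O(\wX,f).
\]
\end{corollary}

\begin{proof}
The map $q$ is Lipschitz on $R^{-1}\g(\Z_p)$, so $f^{(k)}$ has period $b_0p^k$ with $b_0$ independent of $k$. The bound follows from Lemma \ref{riemann} if $p^k\leq y^{1/2}$, and from Lemma \ref{congruence} otherwise.

As $k\to\infty$, the function $K_X(g,f^{(k)})$ tends pointwise to
\[
\sum_{Y\in\g(\Q),\ q(Y)=0}f(g^{-1}Yg),
\]
which is the sum over the conjugacy class of $\wX$. By Proposition \ref{siegel} and dominated convergence, $J_X(f^{(k)})$ tends to the integral of this sum. Letting $k\to\infty$ in Lemma \ref{congruence} shows that the same sum for $|f|$ is integrable. The integral may therefore be unfolded, and it equals
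\[
\int_{\G_{\wX}(\Q)\backslash\G(\A)^1}f(g^{-1}\wX g)\dd g=a(X)\,O(\wX,f).\qedhere
\]
\end{proof}

\subsection{The integral of the kernel}

\begin{proposition}[Simple trace formula]\label{trace}
Let $f$ be cuspidal at a prime $p$ and strongly cuspidal at another place. Then
\[
\int_{[\G]}K(g,f)\dd g=\sum_{X\in\cA_n(\Q)}a(X)\,O(\wX,f),
\]
and both sides converge absolutely.
\end{proposition}

\begin{proof}
Since $\sum_X|K_X(\cdot,f)|$ is integrable, it suffices to show that $J_X(f)=a(X)O(\wX,f)$ for each $X$.

Let $f^p$ be the product of the components of $f$ away from $p$. The functional $h\mapsto J_X(h\otimes f^p)$ is defined on all of $\cS(\g(\Q_p))$, and it is supported on $\chi^{-1}(X)$. It is invariant: conjugation by $x\in\G(\Q_p)$ amounts to right translation on $[\G]$ by $zx$, where $z$ is the positive real scalar for which $zx\in\G(\A)^1$. By Proposition \ref{fibre}(i) there are constants $\gamma_i$ such that
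\begin{equation}\label{expansion}
J_X(h\otimes f^p)=\sum_{i=1}^l\gamma_i\,O(Y_i,h)\qquad\text{for all }h.
\end{equation}

Suppose that $\wX$ is not elliptic over $\Q_p$. Then no $Y_i$ is, and Lemma \ref{howe} shows that $J_X(f)$ and $O(\wX,f)$ are both zero.

Suppose that $\wX$ is elliptic over $\Q_p$. Its minimal polynomial $q$ is rational and irreducible over $\Q_p$, and $X=q^m$. On the orbit of $\wX$ one has $f_p^{(k)}=f_p$. On every other orbit in the fibre $q(Y)\neq0$, so $f_p^{(k)}\to0$ pointwise there. For such an orbit, dominated convergence and Lemma \ref{howe} give
\[
\lim_kO(Y_i,f_p^{(k)})=0=O(Y_i,f_p).
\]
Thus $O(Y_i,f_p^{(k)})\to O(Y_i,f_p)$ for every $i$. By \eqref{expansion} and Corollary \ref{limit},
\[
J_X(f)=\lim_kJ_X(f^{(k)})=a(X)\,O(\wX,f).\qedhere
\]
\end{proof}

\section{The Harish-Chandra transform}

This chapter recalls the objects of \cite[\S5]{Cheng} and restates the trace formula on $\cA_n$.

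\subsection{The Schwartz spaces and the transform}

\begin{definition}\label{S0}
For $f\in\cS(\g(F))$ put
\[
\varphi_f(X)=|D(X)|^{1/2}\,O(\wX,f)\qquad(X\in\cA_n(F)).
\]
The \emph{local Schwartz space} $\cS_0(\cA_n(F))$ consists of the restrictions of the $\varphi_f$ to the regular locus. By Proposition \ref{HC}(ii), such a restriction determines $\varphi_f(X)$ at singular $X$ too, and it determines $\varphi_{\hat f}$. Hence
\[
\cH_{0,v}(\varphi_f)=\varphi_{\hat f}
\]
defines an endomorphism of the local Schwartz space. An element $\varphi_f$ is \emph{cuspidal} if it vanishes at all regular reducible polynomials, that is, if $f$ is cuspidal.

The \emph{basic function} $\phi_p$ is $\varphi_f$ for $f=\I_{\g(\Z_p)}$. It is fixed by $\cH_{0,p}$ for almost all $p$. Let $\cS_0(\cA_n(\A))$ be the restricted tensor product of the local spaces with respect to the $\phi_p$, and put $\cH_0=\bigotimes_v\cH_{0,v}$. If $\varphi=\bigotimes\varphi_{f_v}$ and $X$ is rational, the product formula gives
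\begin{equation}\label{value}
\varphi(X)=\prod_v\varphi_{f_v}(X)=O(\wX,f).
\end{equation}
An element is cuspidal at $v$ and $w$ if it is a finite sum of pure tensors whose components at $v$ and $w$ are cuspidal.
\end{definition}

\begin{definition}\label{L2}
The measure on $\cA_n(\Q_v)$ is $|D(X)|_v^{-1/2}\dd X$, as in \cite{Cheng}. No convergence factors for the adelic product are specified there, and the following convention is adopted. Scale the measure at $p$ so that $\phi_p$ has norm one, and let $L^2(\cA_n(\A))$ be the restricted Hilbert tensor product of the spaces $L^2(\cA_n(\Q_v))$ with respect to the $\phi_p$. The function $\phi_p$ is positive on $\cA_n(\Z_p)$ and zero elsewhere. Dividing functions by $\phi_p$ and multiplying the measure by $\phi_p^2$ on $\cA_n(\Z_p)$ identifies this space with the $L^2$ space of a restricted product measure on $\cA_n(\A)$.
\end{definition}

\begin{lemma}\label{dense}
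The space $\cS_0(\cA_n(F))$ is a dense subspace of $L^2(\cA_n(F))$.
\end{lemma}

\begin{proof}
There are finitely many conjugacy classes of Cartan subalgebras. On each of them the Jacobian of $\chi$ has absolute value proportional to $|D|^{1/2}$, so the measure pulls back to a Haar measure. By Proposition \ref{HC}(i), $\varphi_f$ is square integrable.

Let $\beta$ be smooth with compact support in the regular locus. Choose $f\geq0$ of compact support, positive at the companion matrices of the points of $\operatorname{supp}\beta$. Then $\varphi_f>0$ on $\operatorname{supp}\beta$, and $\beta=\varphi_h$ for $h=((\beta/\varphi_f)\circ\chi)f$. Such functions $\beta$ are dense.
\end{proof}

\subsection{The summation formula}

\begin{proposition}[Poisson summation formula]\label{main}
The space $\cS_0(\cA_n(\A))$ is dense in $L^2(\cA_n(\A))$. If $\varphi\in\cS_0(\cA_n(\A))$ is cuspidal at two distinct places, then
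\[
\sum_{X\in\cA_n(\Q)}a(X)\,\varphi(X)=\sum_{X\in\cA_n(\Q)}a(X)\,\cH_0(\varphi)(X),
\]
and both series converge absolutely.
\end{proposition}

\begin{proof}
Density follows from Lemma \ref{dense}. For the formula, assume by linearity that $\varphi=\bigotimes\varphi_{f_v}$. By Proposition \ref{replace}, the $f_v$ at the two given places may be taken strongly cuspidal. By Lemma \ref{fourier}, so are the $\hat f_v$. At least one of the two places is finite, so Proposition \ref{trace} applies to both $f$ and $\hat f$. Together with \eqref{value} and \eqref{poisson} it gives
\[
\sum_Xa(X)\varphi(X)=\int_{[\G]}K(g,f)\dd g=\int_{[\G]}K(g,\hat f)\dd g=\sum_Xa(X)\cH_0(\varphi)(X).\qedhere
\]
\end{proof}

\begin{remark}\label{comparison}
In \cite[\S5.4]{Cheng} the summand attached to a singular $X$ has the form
\[
\lim_S\sum_{Z'}a^{\G}(S,Z')\,\varphi_S(Z').
\]
Here $S$ is a finite set of places, $Z'$ runs over the rational classes in $\chi^{-1}(X)$, and $\varphi_S(Z')$ is the normalized orbital integral of $f_S$ at $Z'$. For elliptic $Z'$ the coefficient is the volume $a(X)$ of \ref{orbital}, for regular and singular $X$ alike. Once $S$ contains a finite cuspidal place, Lemma \ref{howe} makes $\varphi_S(Z')$ vanish for every other $Z'$, whatever its coefficient. The summand is therefore $a(X)\varphi(X)$. The same holds for $\cH_0(\varphi)$, which is cuspidal at the same places. So Proposition \ref{main} is the formula of \cite{Cheng}, term by term.
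\end{remark}

\section*{List of symbols}

\begin{tabular}{lll}
$\chi,\ \wX$ & characteristic polynomial, semisimple lift & \ref{basic}\\
$O(Y,f),\ a(X)$ & orbital integral, global coefficient & \ref{orbital}\\
$\delta,\ y,\ \Omega$ & data on a Siegel domain & \S\ref{quoted}\\
$\Lambda,\ \rho,\ s_{ij}$ & lattice, majorant, root values & \ref{setup}\\
$f^{(k)}$ & test function cut down at $p$ & \ref{cutoff}\\
$\cS_0,\ \cH_0,\ \phi_p$ & Schwartz space, transform, basic function & \ref{S0}
\end{tabular}

\begin{thebibliography}{99}

\bibitem{A85} J. Arthur, \emph{A measure on the unipotent variety}, Canad. J. Math. 37 (1985), 1237--1274.

\bibitem{A86} J. Arthur, \emph{On a family of distributions obtained from orbits}, Canad. J. Math. 38 (1986), 179--214.

\bibitem{A88} J. Arthur, \emph{The invariant trace formula II. Global theory}, J. Amer. Math. Soc. 1 (1988), 501--554.

\bibitem{Borel} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

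\bibitem{BK} A. Braverman and D. Kazhdan, \emph{$\gamma$-functions of representations and lifting}, Geom. Funct. Anal., Special Volume (2000), 237--278.

\bibitem{Chaud} P.-H. Chaudouard, \emph{La formule des traces pour les alg\`ebres de Lie}, Math. Ann. 322 (2002), 347--382.

\bibitem{Cheng} S. Cheng, \emph{A global trace formula for reductive Lie algebras and the Harish-Chandra transform on the space of characteristic polynomials}, arXiv:1410.0415.

\bibitem{Cheng2} S. Cheng, \emph{On the mirabolic trace formula for $\mathfrak{gl}(n)$}, arXiv:2002.08906.

\bibitem{FLM} T. Finis, E. Lapid and W. M\"uller, \emph{Limit multiplicities for principal congruence subgroups of $\mathrm{GL}(n)$ and $\mathrm{SL}(n)$}, arXiv:1208.2257.

\bibitem{GGP} I. M. Gelfand, M. I. Graev and I. I. Piatetski-Shapiro, \emph{Representation theory and automorphic functions}, Saunders, 1969.

\bibitem{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. J. Sally, Jr., Univ. Lecture Ser. 16, Amer. Math. Soc., 1999.

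\bibitem{Howe} R. Howe, \emph{The Fourier transform and germs of characters (case of $\mathrm{Gl}_n$ over a $p$-adic field)}, Math. Ann. 208 (1974), 305--322.

\bibitem{Kott} R. Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, Clay Math. Proc. 4 (2005), 393--522.

\bibitem{Laumon} G. Laumon, \emph{Cohomology of Drinfeld modular varieties I, II}, Cambridge Univ. Press, 1996 and 1997.

\bibitem{Rao} R. Ranga Rao, \emph{Orbital integrals in reductive groups}, Ann. of Math. 96 (1972), 505--510.

\bibitem{Tate} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic Number Theory (Cassels and Fr\"ohlich, eds.), 1967, 305--347.

\bibitem{Var} V. S. Varadarajan, \emph{Harmonic analysis on real reductive groups}, Lecture Notes in Math. 576, Springer, 1977.

\bibitem{W95} J.-L. Waldspurger, \emph{Une formule des traces locale pour les alg\`ebres de Lie $p$-adiques}, J. Reine Angew. Math. 465 (1995), 41--99.

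\bibitem{W97} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997), 153--236.

\bibitem{W09a} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, arXiv:0902.1875.

\bibitem{W09b} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad, 2\`eme partie: extension aux repr\'esentations temp\'er\'ees}, arXiv:0904.0314.

\end{thebibliography}

\end{document}
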